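\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{utver}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exa}[theor]{Example}
\newtheorem{rem}[theor]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dlog}{dlog}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\CC{({\mathbb C}^\star)}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\begin{center}{\Large\sc The Morse discriminant in any number of variables}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3ex}

\section{Introduction}

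The Newton polytope of the $A$-discriminant is known for every finite $A\subset\Z^n$ \cite{GKZ}. Much less is known about the Morse discriminant, which consists of the Laurent polynomials with a degenerate critical point or two equal critical values. For sparse supports its Newton polytope has been found when $n=1$. Voorhaar \cite{V23} computed the support function, and Esterov and Voorhaar \cite{EV} split it into an iterated fiber simplex, a secondary polytope and a basecondary function.

We compute this polytope in any number of variables (Theorem \ref{thmorse}). We derive it from a stronger result: closed formulas for the tropical fans of the nodes and cusps of an arbitrary sparse discriminant hypersurface (Theorem \ref{thpl}).

Both results rest on one local fact (Theorem \ref{thcontact}). When two critical values of a general polynomial are subtracted, nothing cancels except the monomials that have the same leading term at the two critical points. We also answer, negatively in codimension 2, the question of \cite{EV} about higher strata of the Lyashko--Looijenga map.

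\subsection{The basecondary weight} We start from the following data:

-- a finite set $B\subset\Z^n$ whose differences generate $\Z^n$;

-- the tori $T=\CC^n$ and $G=\CC^B$, where $c\in G$ stands for the polynomial $\sum_b c_bx^b$;

-- the closure $\nabla\subset G$ of the set of polynomials whose zero locus in $T$ is singular.

We assume only that $\nabla$ is a hypersurface. Let $D$ be its reduced equation and $P$ the Newton polytope of $D$. The tropical fan of an algebraic cycle $Y$ is denoted by $[Y]$, with the convention that $[\nabla]$ is the corner locus of the support function of $P$. A vector $x\in\R^n$ is also regarded as the element $b\mapsto\la x,b\ra$ of $\R^B$.

\begin{defin}
1. An ordered partition $\sigma=(B_1,\ldots,B_r)$ of $B$ is a {\it chain} if, for every $i$, the vectors $(1,b)$, $b\in B_i$, satisfy exactly one linear relation $m^i$ (up to scaling) modulo the vectors of the preceding blocks, and all coefficients of $m^i$ are non-zero. We scale $m^1$ to a primitive vector $m_\sigma\in\Z^B$. The chain is {\it regular} if the coefficients of $m^i$ have non-zero sum for every $i\ge2$.

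2. For an initial segment $\sigma_k=(B_1,\ldots,B_k)$, let $M_k$ be the lattice generated by the differences of points of $B_1\cup\ldots\cup B_k$. Denote by $\ind\sigma_k$ the index in $M_k$ of the lattice generated by the differences of points in a common block of $\sigma_k$.

3. The cone $\mathcal C_\sigma$ consists of all $\gamma\in\R^B$ such that, for some $x\in\R^n$, the function $\gamma+x$ is constant on every block and strictly decreases from each block to the next.
\end{defin}

For a regular chain, the indices are finite, the cone $\mathcal C_\sigma$ is open in the hyperplane $m_\sigma^\perp$, and $x=x_\sigma(\gamma)$ is a linear function on it (Lemma \ref{lemlin}). The closures of these cones form the support of $[\nabla]$, see \cite{DFS}. We write $\sigma\ni\gamma$ if $\sigma$ is regular and $\gamma\in\mathcal C_\sigma$. In this case let $\eta_i\le0$ be the value of $\gamma+x_\sigma(\gamma)$ on $B_i$ minus its value on $B_1$. For $\eta<0$, let $\sigma^{>\eta}$ be the initial segment formed by the blocks with $\eta_i>\eta$.

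A {\it weight} is a collection of linear functions on the walls (codimension 1 cones) of a complete rational fan in $\R^B$. The following three weights vanish outside $[\nabla]$ and are defined by their values at generic points of $[\nabla]$.

\begin{defin}\label{defweights}
The {\it basecondary weight} is
$$\beta(\gamma)=-\int_{-\infty}^0\Bigg(\sum_{\substack{\sigma,\,\sigma'\ni\gamma\\ \sigma^{>\eta}=\sigma'^{>\eta}}}\frac{\ind\sigma\cdot\ind\sigma'}{\ind\sigma^{>\eta}}-\sum_{\sigma\ni\gamma}\ind\sigma\Bigg)d\eta .$$
The integrand is a step function that vanishes for $\eta\ll0$.

For $\omega\in\R^B$, put $h(\omega)=\max_b\omega_b$ and $\varrho(\omega)=\max_I\sum_{b\in I}\omega_b$, where $I$ runs over the affine bases in $B$. Thus $\varrho$ is the support function of the base polytope of the rank function. The corresponding weights are
$$\tilde h(\gamma)=\sum_{\sigma\ni\gamma}\ind\sigma\cdot h\big(\gamma+x_\sigma(\gamma)\big),\qquad \tilde\varrho(\gamma)=\sum_{\sigma\ni\gamma}\ind\sigma\cdot\varrho\big(\gamma+x_\sigma(\gamma)\big).$$
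\end{defin}

The {\it corner locus} $\partial\psi$ of a weight $\psi$ assigns a number to every codimension 2 cone $\tau$. Choose a plane $\Pi$ complementary to $\spn\tau$, and equip it with the projection of $\Z^B$ along $\tau$. Every wall $W\supset\tau$ projects to a ray with a primitive generator $n_W\in\Pi$, and we set
$$\partial\psi(\tau)=\sum_{W\supset\tau}\psi_W(n_W).$$
For the weights in Theorem \ref{thpl}, this does not depend on $\Pi$ (Lemma \ref{lemfan}).

\subsection{Nodes and cusps of a sparse discriminant}
Let $S\subset\nabla$ be an irreducible variety of codimension 2 in $G$. A transversal plane at a general point of $S$ cuts $\nabla$ in a curve germ. Let $\delta_S$ be its $\delta$-invariant, and let $\kappa_S$ be its multiplicity minus the number of its branches. As in the classical Pl\"ucker formulas, the germ counts as $\kappa_S$ cusps and $\delta_S-\kappa_S\ge0$ nodes. The {\it cuspidal} and {\it nodal cycles} are
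$$\mathcal K=\sum_S\kappa_S\,S,\qquad\mathcal N=\sum_S(\delta_S-\kappa_S)\,S.$$

Singular points that escape to infinity give correction terms. A primitive vector $\xi\in\Z^n$ splits $B$ into {\it levels} according to the values $\la\xi,b\ra$. Let $L^\xi\subset\C^B$ consist of all $u$ such that the sum of $u_b\cdot(1,b)$ over each level lies in the span of the vectors $(1,b)$ of the higher levels. Choose a subtorus $T'\subset T$ complementary to the subgroup $s\mapsto s^\xi$. Define the codimension 2 cycle $Z_\xi$ as the push-forward of $(L^\xi\cap G)\times T'$ under the map $(u,x)\mapsto(u_bx^{-b})_b$.

By \cite{ST}, the fan $[Z_\xi]$ is the push-forward of (the Bergman fan of $L^\xi$)$\,\times\,\R^{n-1}$ under $(\omega,x)\mapsto\omega-x$, so it is combinatorial. It vanishes unless the top level is affinely dependent and the differences of points of a common level span $\xi^\perp$ (Lemma \ref{lemZ}).

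\begin{theor}[Proved in Section \ref{ssproof}]\label{thpl}
For every $B$ as above,
\begin{align*}
[\mathcal K]&=\partial(\tilde\varrho-\tilde h)+\sum_\xi\big(\varrho(\xi)-h(\xi)-1\big)[Z_\xi],\\
2[\mathcal N]+2[\mathcal K]&=[\nabla]^2+\partial(\beta-\tilde\varrho)-\sum_\xi\big(\varrho(\xi)-1\big)[Z_\xi],
\end{align*}
where $[\nabla]^2$ is the stable self-intersection and $\xi$ runs over the primitive vectors of $\Z^n$.
\end{theor}

By the Cayley trick, this covers sparse resultants as well.

\begin{exa}
If $|B|=n+3$, then $\nabla$ modulo the rescalings of the polynomial and its variables is a plane curve, and all terms of the theorem are numbers.

1. For $B=\{0,1,3,4\}$ we have $([\nabla]^2,\partial\beta,\partial\tilde\varrho,\partial\tilde h)=(6,0,2,1)$. This gives one cusp and one node. The node is $(x^2+2x-2)^2$.

2. For $B=\{0,\pm e_1,\pm e_2\}$ these numbers are $(4,-3,1,1)$, so $\mathcal K=\mathcal N=0$. The curve is a smooth conic, and $\partial\beta$ accounts for its three tangencies with the toric boundary.

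3. For $B=\{0,e_1,2e_1,e_2,e_1+e_2\}$ they are $(1,0,3,1)$. Here $[Z_\xi]=1$ for $\xi=-e_2$, with $\varrho(\xi)=-1$ and $h(\xi)=0$. Again $\mathcal K=\mathcal N=0$, and the curve is a line.
\end{exa}

\subsection{The Morse discriminant}
Let $A\subset\Z^n\setminus\{0\}$ be a finite set whose differences generate $\Z^n$, and suppose that a general $f\in\C^A$ has a critical point in $T$. Put $B=A\cup\{0\}$. Then $\nabla$ is a hypersurface (see Section \ref{sinf}), swept by the polynomials $f-v$, where $v$ is a critical value of $f$. Let $\pr\colon G\to\CC^A$ forget the constant term. We define the {\it Maxwell divisor} as $\pr_*\mathcal N$ and the {\it caustic divisor} as $\pr_*\mathcal K$. Following \cite{V23}, the Morse discriminant is $2\pr_*\mathcal N+\pr_*\mathcal K$.

For a weight $\psi$ and generic $w,\gamma\in\R^B$, put
$$\mathscr I_w\psi(\gamma)=\sum_W|\la m_W,w\ra|\cdot\psi_W(\gamma+s_Ww).$$
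The sum is over the walls $W$ met by the line $\gamma+\R w$, the point of intersection is $\gamma+s_Ww$, and $m_W$ is a primitive normal to $W$. Let $e_0\in\Z^B$ be the basis vector of the constant term, fix a generic $w\in\Z^B$, and put
$$\mathscr I\psi(\gamma)=\lim_{\theta\to+0}\mathscr I_{e_0+\theta w}\psi(\gamma).$$
This is a finite sum over the walls that are met for all small $\theta$. A wall transversal to $e_0$ contributes $|\la m_W,e_0\ra|\psi_W(\gamma+s_We_0)$. A wall parallel to $e_0$ contributes $|\la m_W,\gamma\ra|\psi_W(\pm e_0)$, according to whether $s_W\to\pm\infty$. The sum does not depend on $\gamma_0$, so it is a function on $\R^A$.

For a polytope $Q\subset\R^B$, let
$$\Phi^Q_w(\gamma)=2\int_{w(Q)}\max\{\la\gamma,p\ra\mid p\in Q,\ \la w,p\ra=y\}\,dy$$
be the support function of its fiber polytope \cite{BS}, suitably normalized. Denote by $\mathfrak m_A$, $\mathfrak c_A$ and $\mathfrak z_\xi$ the support functions of the Newton polytopes of $\pr_*\mathcal N$, $\pr_*\mathcal K$ and $\pr_*Z_\xi$. The last one is determined by the Bergman fan of $L^\xi$, as above.

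\begin{theor}[Proved in Section \ref{ssproof}]\label{thmorse}
Up to linear summands,
\begin{align*}
\mathfrak c_A&=\mathscr I(\tilde\varrho-\tilde h)+\sum_\xi\big(\varrho(\xi)-h(\xi)-1\big)\mathfrak z_\xi,\\
2\mathfrak m_A&=\Phi^P_{e_0}+\mathscr I(\beta-3\tilde\varrho+2\tilde h)-\sum_\xi\big(3\varrho(\xi)-2h(\xi)-3\big)\mathfrak z_\xi.
\end{align*}
\end{theor}

The gradients of these functions at generic points are the vertices of the two polytopes. Our two divisors take into account critical points at infinity with a finite non-zero critical value. The next statement compares them with the loci defined by critical points in $T$ alone.

\begin{utver}[Proved in Section \ref{sinf}]\label{prophonest}
1. Let $S$ differ from the supports of all $Z_\xi$. Then $\kappa_S>0$ if and only if a general member of $S$ has a degenerate singular point in $T$, and $\delta_S>0$ if and only if it has a degenerate singular point or two singular points there. The coefficients of $S$ in $(\mathcal N,\mathcal K)$ are $(1,0)$ for the singularity type $2A_1$ and $(0,1)$ for the type $A_2$.

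2. Every irreducible hypersurface of non-Morse polynomials in $\CC^A$ is a component of $\pr_*(\mathcal N+\mathcal K)$. No $Z_\xi$ contributes to this divisor, and hence it has no other components, in each of the following cases:

(a) the origin lies in no hyperplane that passes through a point of $A$ and has its direction spanned by differences of points of $A$;

(b) every non-zero linear function takes at least two positive values on $A$;

(c) $B$ is the set of lattice points of a smooth polytope with all edges of length at least $3$.

In cases (a) and (b), moreover, all the terms $\mathfrak z_\xi$ vanish.
\end{utver}

Condition (a) always holds for $n=1$. For any $n$ it holds for all translates of a given $A$, outside finitely many hyperplanes. For supports outside these three cases, we do not separate the contribution of the $Z_\xi$ to $\mathcal N$ and $\mathcal K$ from the rest.

\begin{exa}
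Let $n=1$. Then all $Z_\xi$ vanish and $\tilde\varrho=2\tilde h$. A generic $\gamma\in[\nabla]$ has a single chain, consisting of a triple followed by singletons. If $M_k=g_k\Z$, then $\ind\sigma_k=g_1/g_k$ and
$$\beta=g_1\sum_{k\ge2}(g_{k-1}-g_k)\eta_k.$$
So $\mathscr I\beta$ is the basecondary function $\mathscr B_{-\gcd}$. Up to a linear summand, $\mathscr I\tilde h$ is the support function of the secondary polytope of $A$. Our formula becomes $2\mathfrak m_A=\Phi^P_{e_0}+\mathscr B_{-\gcd}-4\mathscr I\tilde h$, which is \cite[Theorem 3.12]{EV}.
\end{exa}

\begin{rem}
1. The closest predecessor of Theorem \ref{thpl} is Esterov's paper \cite{E18}. It determines the fans of the strata $A_2$ and $2A_1$ from three linear equations in tropical characteristic classes, and applies this to non-Morse polynomials of a given degree. We borrow from it the Pl\"ucker scheme, in which the self-intersection of $\nabla$ is corrected by contributions at infinity. That approach uses the singularity types and the transversality of the strata. Ours needs neither, which is what allows arbitrary $B$. These types are delicate even for $n=1$, see \cite{DHT} and the recent paper \cite{EVY}. As explained in \cite{V23}, the results of \cite{E18,DHT} do not directly give the vertices of the Morse polytope even for $n=1$.

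2. Chains come from \cite{DFS} and are close to the iterated circuits of \cite{E18}. The weight $\beta$ generalizes the contribution of the forking paths singularities of \cite{E18,V19,V23}. A multivariate version of $\mathscr B_{-\gcd}$ was anticipated in \cite[Remark 1.4]{EV}.
\end{rem}

\subsection{A tropical interpretation}
The points $x_\sigma(\gamma)$ are the singular points of the tropical polynomial $\gamma$. Theorem \ref{thcontact} with $w=e_0$ shows that the critical values of a general polynomial over a valued field form a tree, whose branching is read off from the chains. The function $\beta$ sums the depths at which pairs of critical values separate.

These depths also matter for the higher strata of the Lyashko--Looijenga map. For $n=1$, a tropical polynomial is called non-Morse in \cite{EV} if it takes equal values at two of its roots, or if two different pairs of its terms are tied at one root. Such polynomials form the tropical Morse discriminant. Question 1.7 of \cite{EV} asks to what extent the tropical fan of a codimension $k$ stratum lies in the codimension $k$ skeleton of the corner locus of $\mathscr B_{-\gcd}$. The inclusion fails for $k=2$, even if this corner locus is enlarged to the whole tropical Morse discriminant.

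\begin{utver}[Proved in Section \ref{shigher}]\label{propq}
Let $A=\{\pm1,\pm2,\pm3,\pm4\}$. Consider the codimension 2 stratum of polynomials with nondegenerate critical points and exactly two pairs of equal critical values. Its tropical fan contains a point near which $\mathscr B_{-\gcd}$ is linear and the tropical Morse discriminant is a hyperplane.
\end{utver}

\section{The order of contact between branches of the discriminant}\label{scontact}

\subsection{Preliminaries}
For $w\in\Z^B$ and a codimension 2 cycle $Y$ in $G$, let $w\cdot Y$ be the push-forward of $Y\times\C^\star$ under $(c,t)\mapsto t^{-w}c$. The same notation is used for tropical cycles: a cone $\tau$ is replaced by $\tau+\R w$, and its multiplicity is multiplied by the lattice length of $w$ modulo $\spn\tau$. For a lattice polytope $Q$, let $[Q]$ be the corner locus of its support function. We use three known facts.

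\begin{theor}\label{thknown}
1. {\rm\cite{ST}} Tropicalization commutes with push-forward along homomorphisms of tori. In particular, $[w\cdot Y]=w\cdot[Y]$.

2. {\rm\cite{EK,ST}} For every $w\in\Z^B$, the corner locus of $\Phi_w^Q$ is $w\cdot[Q]^2$.

3. {\rm\cite{FS}} The rational ring of tropical fans is generated by the fans $[Q]$. Hence, by polarization, every codimension 2 tropical cycle is a rational combination of squares $[Q]^2$.
\end{theor}

\subsection{Dramatis person\ae}
\begin{itemize}
\item[--] the space $L=\{u\in\C^B\mid\sum u_b=0,\ \sum u_bb=0\}$ and the variety $X=(L\cap G)\times T$, of dimension $|B|-1$;
\item[--] the Horn--Kapranov map $\pi\colon X\to\nabla$, $c_b=u_bx^{-b}$, whose fiber over $c$ is the set of singular points of $c$ in $T$;
\item[--] the Hessian $H(u)=\det\sum_bu_b\,bb^{\rm T}$ at such a point (the cuspidal form of \cite{F});
\item[--] for an affine basis $I\subset B$, the monomial $u^I=\prod_{b\in I}u_b$, the coordinates $u_a$ $(a\notin I)$, $x_1,\ldots,x_n$ on $X$, and the wedge product $\Omega_I$ of their logarithmic differentials;
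\item[--] the form $\Omega=\bigwedge_b\dlog c_b$ on $G$;
\item[--] a vector $w\in\Z^B$, the points $\hat b=(w_b,b)\in\Z^{1+n}$, and the map $\varphi_w\colon X\times\C^\star\to G$, $c_b=u_bx^{-b}t^{-w_b}$.
\end{itemize}

\begin{lemma}\label{lemjac}
The map $\pi$ is birational \cite{K}. Moreover,
$$\varphi_w^*\Omega=\mathrm{const}\cdot\la w,u\ra\,H(u)\,u^{-I}\,\Omega_I\wedge\dlog t,$$
with a non-zero constant independent of $w$.
\end{lemma}
\begin{proof}
On $X$ we have $\sum u_b\dlog c_b=0$. So the tangent hyperplane to $\nabla$ at a general point determines $u$ up to scaling. This determines all $x^{b-b'}$, hence $x$ and $u$.

The form $\prod_bu_b\cdot\varphi_w^*\Omega$ is the determinant of the map $L\oplus\C^n\oplus\C\to\C^B$ with components $du_b-u_b(\la b,\dlog x\ra+w_b\dlog t)$. On $L$ this map is the inclusion. The induced map to $\C^B/L=\C^{1+n}$ is
$$(\zeta,\theta)\mapsto-\sum_bu_b\big(\la b,\zeta\ra+w_b\theta\big)(1,b).$$
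Its first component is $-\la w,u\ra\theta$, so its determinant is $\pm\la w,u\ra H$. Finally, the volume form on $L$ is proportional to $\bigwedge_{a\notin I}du_a$.
\end{proof}

For a chain $\sigma$, choose a point $b_i$ in each block. Let $\Lambda_k\subset\Z\oplus M_k$ be generated by the vectors $\hat b-\hat b_i$, where $b\in B_i\setminus b_i$ and $i\le k$.

\begin{lemma}\label{lemlin}
1. Every chain has $r=|B|-n-1$ blocks. If it is not regular, then $\mathcal C_\sigma$ has codimension at least 2.

2. Let $\sigma$ be regular. An affine function that vanishes on $B_1$ and is constant on each of $B_2,\ldots,B_k$ vanishes on all these blocks. Consequently $\ind\sigma_k$ is finite, $x_\sigma(\gamma)$ is unique and linear in $\gamma$, and $\mathcal C_\sigma$ is open in $m_\sigma^\perp$.

3. Let $\sigma$ be regular and $d=|\la m_\sigma,w\ra|\ne0$. Then the generators of $\Lambda_r$ are linearly independent, $[\Z\oplus M_k:\Lambda_k]=d\cdot\ind\sigma_k$, and $\Lambda_r\cap(\Z\oplus M_k)=\Lambda_k$.
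\end{lemma}
\begin{proof}
The block $B_i$ raises the rank of the vectors $(1,b)$ by $|B_i|-1$, which gives the value of $r$. The cone $\mathcal C_\sigma\subset m_\sigma^\perp$ is the image of an open cone in $\R^r\times\R^n$ under $(\omega,x)\mapsto\omega-x$, where $\omega$ is constant on the blocks. The source has dimension $|B|-1$, and the kernel consists of the linear functions constant on every block.

If $\sigma$ is not regular, let $i\ge2$ be the last index such that $m^i$ has zero sum. The function equal to $0$ on the blocks before $B_i$ and to $1$ on $B_i$ satisfies all affine relations among these points. On each later block, exactly one constant value is compatible with the relation of that block. So the kernel is non-zero, which proves Part 1.

If an affine function vanishes on the blocks before $B_i$ and equals $\lambda$ on $B_i$, then $\lambda\sum_bm^i_b=0$. Part 2 follows by induction.

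An integer relation among the vectors $b-b_i$ is an affine relation on $B$ with zero sum over every block. On the last block meeting its support, it is proportional to $m^i$. By regularity, it is therefore an integer multiple of $m_\sigma$. So the generators of $\Lambda_k$ are independent and $\Lambda_k\cap(\Z\oplus0)=d\Z$, which gives the index. The last equality holds because $\Lambda_k$ is a direct summand of $\Lambda_r$ and has finite index in $\Z\oplus M_k$.
\end{proof}

\subsection{The leading terms of the branches}
Let $\K$ be the field of Hahn series $\sum a_\lambda q^\lambda$ with complex coefficients and decreasing real exponents, and let $\deg$ denote the highest exponent. This field is complete and algebraically closed. The series $\exp$ and $\log$ identify the $\Q$-vector space $\K_-=\{\deg<0\}$ with the group $1+\K_-$.

Take $\gamma\in\R^B$ with $\Q$-linearly independent coordinates, and embed $\C(G)$ in $\K$ by $c_b=q^{\gamma_b}$, in the spirit of \cite{McD}. The degree of a Laurent polynomial in $c$ is then the value at $\gamma$ of the support function of its Newton polytope.

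A {\it branch} is a pair $(t,x)\in(\K^\star)^{1+n}$ such that the vector $u_b=c_bt^{w_b}x^b$ lies in $L\otimes\K$. The hypersurface $D(t^wc)=0$ in $G\times\C^\star$ is isomorphic to $\nabla\times\C^\star$, hence birational to $X\times\C^\star$. Since $c$ is a generic point of $G$, the non-zero roots $t_1,\ldots,t_N\in\K$ of $D(t^wc)$ are simple and correspond bijectively to the branches.

The leading coefficients of $(t,x)$ define a character $\chi\colon\Z^{1+n}\to\C^\star$.

\begin{utver}\label{propbranch}
1. For every branch, the level sets of $b\mapsto\deg u_b$, in decreasing order, form a regular chain $\sigma\ni\gamma+sw$, where $s=\deg t$.

2. Let $\sigma\ni\gamma+sw$. Then $d=|\la m_\sigma,w\ra|\ne0$. The branches with the chain $\sigma$ correspond bijectively to the $d\cdot\ind\sigma$ characters satisfying
\begin{equation}\label{eqchar}
\chi(\hat b-\hat b_i)=m^i_b/m^i_{b_i}\quad\text{for all $i$ and all }b\in B_i.
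\end{equation}

3. On every branch, $\deg\la w,u\ra=h(\deg u)$ and $\deg\big(\la w,u\ra H(u)\big)=\varrho(\deg u)$.
\end{utver}
\begin{proof}
1. Suppose there are $k$ level sets. The numbers $\gamma_b=\deg u_b-\la\deg x,b\ra-sw_b$ are independent over $\Q$, so $k+n+1\ge|B|$. The leading coefficients of $u$ on each level set form a relation modulo the higher level sets, with no zero coefficients. The spaces of such relations have total dimension $|B|-n-1\le k$. So each is one-dimensional, and we obtain a chain with $\gamma+sw\in\mathcal C_\sigma$. If it were not regular, $\gamma$ would lie in the proper rational subspace $\spn\mathcal C_\sigma+\R w$, which is impossible.

2. We have $\la m_\sigma,\gamma+sw\ra=0\ne\la m_\sigma,\gamma\ra$. So $d\neq 0$, and $\sigma$ determines both $\deg t=s$ and $\deg x=x_\sigma(\gamma+sw)$. With respect to the basis $I=B\setminus\{b_1,\ldots,b_r\}$, the equations of $L$ have the form
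\begin{equation}\label{eqL}
\frac{u_b}{u_{b_i}}=\frac{m^i_b}{m^i_{b_i}}+\sum_{j>i}\lambda_{bj}\frac{u_{b_j}}{u_{b_i}},\qquad b\in B_i\setminus b_i,
\end{equation}
with rational $\lambda_{bj}$. Rescale $t$ and $x$ by powers of $q$ to have degree zero. Then (\ref{eqL}) becomes a system of $n+1$ equations over the valuation ring, whose reduction is the binomial system (\ref{eqchar}). By Lemma \ref{lemlin}.3, the latter has $d\cdot\ind\sigma$ solutions, all simple. Each lifts uniquely by Hensel's lemma.

3. The first equality follows from $d\ne0$. By Lemma \ref{lemjac}, the function $\la w,u\ra Hu^{-I}$ is proportional to the Jacobian of $\log c$ with respect to $(\log u_{b_i},\log x,\log t)$. By (\ref{eqL}), the entries of this Jacobian matrix have degree at most zero. Modulo $\K_-$ it is the matrix of the map $(\omega,x,s)\mapsto\omega-x-sw$, where $\omega$ is constant on the blocks. This map is invertible by Lemma \ref{lemlin}.2 and because $d\ne0$. Hence $\deg(\la w,u\ra H)=\deg u^I$. This equals $\varrho(\deg u)$, since $I$ is a greedy basis.
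\end{proof}

\subsection{The order of contact}
For a branch, put $U=u/\la w,u\ra$. Then $\la w,U\ra=1$, and $\deg U_b=\eta_i$ for $b\in B_i$.

\begin{theor}\label{thcontact}
Let $(t,x)$ and $(t',x')$ be distinct branches such that $t$ and $t'$ have the same leading term. Let $J$ be the set of $b\in B$ for which $U_b$ and $U'_b$ have different leading terms. Then $J\ne\varnothing$, and
$$\deg(t'/t-1)=\max_{b\in J}\max(\deg U_b,\deg U'_b).$$
\end{theor}
\begin{proof}
Put $y=\log(t'/t)$. Then $y\ne0$ and $\deg y=\deg(t'/t-1)$. Denote the right-hand side by $\mu$, with $\mu=-\infty$ if $J$ is empty.

Choose $\Q$-linear maps $\ell_b\colon\R\to\Q$ such that $\ell_b(\gamma_b)=1$ and $\ell_b(\gamma_a)=0$ for $a\ne b$. The formula
$$\vartheta_b\Big(\sum a_\lambda q^\lambda\Big)=\sum\ell_b(\lambda)a_\lambda q^\lambda$$
defines a derivation of $\K$ that extends $c_b\,\partial/\partial c_b$ and does not increase degrees. Apply it to the equality $\sum_ac_at^{w_a}x^a=0$. Since $\sum_au_aa=0$, we get $\vartheta_bt/t=-U_b$, and likewise for $t'$. Therefore $\vartheta_by=U_b-U_b'$, and
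\begin{equation}\label{eqder}
\deg(U'_b-U_b)\le\deg y\quad\text{for all }b\in B.
\end{equation}
Taking $b\in J$ gives $\mu\le\deg y$.

For the opposite inequality, write $U'_b/U_b=e^{w_by}\cdot\kappa\cdot(x'/x)^b$, where $\kappa\in\K^\star$ does not depend on $b$. The homomorphism $\Z^{1+n}\to\K^\star$, $(k,b)\mapsto\kappa^k(x'/x)^b$, takes values in $1+\K_-$ on the sublattice generated by the vectors $(1,b)$, $b\notin J$. Since $\K_-$ is divisible, the logarithm of this restriction extends to a homomorphism $\lambda\colon\Z^{1+n}\to\K_-$.

Put $z_b=w_by+\lambda(1,b)\in\K_-$ for all $b\in B$. Then $U'_b=U_be^{z_b}$ for $b\notin J$. We also have $\sum_bU_bz_b=y$, because $U\in L\otimes\K$ and $\la w,U\ra=1$. Since $\sum U_b=\sum U'_b=0$, it follows that
$$-y=\sum_{b\notin J}U_b(e^{z_b}-1-z_b)+\sum_{b\in J}(U'_b-U_b-U_bz_b).$$
A non-zero term of the first sum has degree $\deg(U'_b-U_b)+\deg z_b$, which is strictly less than $\deg y$ by (\ref{eqder}). The terms of the second sum have degree at most $\mu$. Hence $\deg y\le\mu$.
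\end{proof}

\begin{utver}\label{propsum}
Put $s_i=\deg t_i$. Then
$$\deg\prod_{i\ne j}(t_i-t_j)=\sum_{i\ne j}\max(s_i,s_j)+\mathscr I_w\beta(\gamma).$$
The products of $\la w,u\ra$ and of $\la w,u\ra H$ over all branches have degrees $\mathscr I_w\tilde h(\gamma)$ and $\mathscr I_w\tilde\varrho(\gamma)$ respectively.
\end{utver}
\begin{proof}
A point $\gamma+sw$ lies in at most one rational hyperplane, since otherwise some non-zero rational covector would vanish on $\gamma$. So the line $\gamma+\R w$ meets $[\nabla]$ at generic points of walls, and all chains at one such point have the same $d=|\la m_\sigma,w\ra|$. The second statement now follows from Proposition \ref{propbranch}.

For the first one, note that $\deg(t_i-t_j)=\max(s_i,s_j)$ if $s_i\ne s_j$. Fix $s$ and $\eta<0$. Call two branches with $\deg t=\deg t'=s$ {\it $\eta$-close} if $\deg(t'/t-1)\le\eta$. By Theorem \ref{thcontact}, this means that $t$ and $t'$ have the same leading term, and so do $U_b$ and $U'_b$ whenever one of them has degree greater than $\eta$.

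We claim that this holds if and only if $\sigma^{>\eta}=\sigma'^{>\eta}$ and $\chi=\chi'$ on $\Z\oplus M_k$, where $k$ is the length of this common segment. Necessity is immediate. Conversely, if the segments coincide, then $\deg U=\deg U'$ on their blocks by Lemma \ref{lemlin}.2. On $B_1$, the leading coefficients of both $U$ and $U'$ are $m_\sigma/\la w,m_\sigma\ra$. The leading coefficients of $t$ and of the remaining $U_b$ in the segment are determined by the restriction of $\chi$ to $\Z\oplus M_k$. This proves the claim.

By Lemma \ref{lemlin}.3, exactly $d\cdot\ind\sigma_k$ characters of $\Z\oplus M_k$ satisfy (\ref{eqchar}) for $i\le k$. By the same lemma, $(\Z\oplus M_k)/\Lambda_k$ embeds in $\Z^{1+n}/\Lambda_r$. So each of these characters extends to exactly $\ind\sigma/\ind\sigma_k$ solutions of (\ref{eqchar}). Thus two chains with $\sigma^{>\eta}=\sigma'^{>\eta}$ give
$$d\cdot\ind\sigma\cdot\ind\sigma'/\ind\sigma^{>\eta}$$
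ordered $\eta$-close pairs. Sum over $\sigma$ and $\sigma'$, remove the $d\sum_\sigma\ind\sigma$ diagonal pairs, and integrate over $\eta<0$. We find that the sum of $\deg(t'/t-1)$ over the ordered pairs of distinct roots of degree $s$ equals $d\cdot\beta(\gamma+sw)$. It remains to sum over $s$.
\end{proof}

\section{The Pl\"ucker formulas}

\subsection{Divisors on the normalization}
Let $\nu\colon\tilde\nabla\to\nabla$ be the normalization. The map $\pi$ lifts to a birational morphism $X\to\tilde\nabla$, so $u$ and $x$ are rational functions on $\tilde\nabla$. Call a prime divisor $E\subset\tilde\nabla$ {\it inner} if $\ord_Ex=0$. Then all $u_b=c_bx^b$ are units at $E$ too, so $X\to\tilde\nabla$ is an isomorphism over the generic point of $E$. In particular, $u^{-I}\Omega_I$ has order zero along $E$. Up to a constant factor, this form does not depend on $I$.

\begin{lemma}\label{lembd}
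The map $E\mapsto\xi=-\ord_Ex$ is a bijection between the non-inner prime divisors and the primitive vectors with $Z_\xi\ne0$. The divisor $E_\xi$ corresponding to $\xi$ satisfies
$$\nu_*E_\xi=Z_\xi,\qquad\ord_{E_\xi}u_b=-\la\xi,b\ra,\qquad\ord_{E_\xi}(u^{-I}\Omega_I)=\varrho(\xi)-1.$$
\end{lemma}
\begin{proof}
Given $\xi\ne0$, choose a basis $I$ maximizing $\sum_{b\in I}\la\xi,b\ra$. On $L$, each $u_b$ is a linear combination of the coordinates $u_a$, $a\notin I$. By basis exchange, only those with $\la\xi,a\ra\le\la\xi,b\ra$ occur. Let $u_b^\xi$ be the part of this combination with $\la\xi,a\ra=\la\xi,b\ra$. The vector $u^\xi$ lies in $L^\xi$, and parameterizes it because $\dim L^\xi=\dim L$. Grade the coordinates $u_a$ and $x_i$ by $\la\xi,a\ra$ and $\xi_i$. The monomials of grade zero form a lattice of rank $|B|-2$.

Let $-\ord_Ex=\xi$. The $c_b$ are units, so $\ord_Eu_b=-\la\xi,b\ra$, and $c_b$ coincides on $E$ with $u_b^\xi x^{-b}$. The latter is a linear combination of monomials of grade zero. Since $\dim\nu(E)=|B|-2$, a basis of the lattice of these monomials is algebraically independent on $E$. Therefore $-\ord_E$ of any Laurent polynomial in the coordinates is the top grade of its monomials.

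Thus $\ord_E$ is a monomial valuation, determined by $\xi$. Its value group is $\Z$, so $\xi$ is primitive. Its residue field is generated by the monomials of grade zero and is the function field of $(L^\xi\cap G)\times T'$, so $\nu_*E=Z_\xi$. The form $\Omega_I$ has a simple pole along a monomial divisor, and $\ord_Eu^{-I}=\varrho(\xi)$.

Conversely, let $Z_\xi\ne0$. Then all $u_b^\xi$ are non-zero, so the $c_b$ are units for this monomial valuation. Its center on $\nabla$ is the support of $Z_\xi$. So its center on $\tilde\nabla$ is a prime divisor, as required.
\end{proof}

\begin{lemma}\label{lemcusp}
We have $\mathcal K=\nu_*\dv H+\sum_\xi\big(\varrho(\xi)-h(\xi)-1\big)Z_\xi$.
\end{lemma}
\begin{proof}
Near a general point of a prime divisor $E=\{z=0\}$, the map $\nu$ has the form $(y,z)\mapsto(y,g_1,g_2)$ in suitable coordinates, where $g_1=g_2=0$ on $E$. The corresponding branch of the transversal curve has multiplicity $k_E=\min_i\ord_Eg_i$. Hence $\mathcal K=\nu_*\sum_E(k_E-1)E$, and $k_E-1$ is the least order along $E$ of the maximal minors of $d\nu$.

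These minors are the coefficients of the $w_b$ in Lemma \ref{lemjac}. So
$$k_E-1=\min_b\ord_E\big(u_bH\,u^{-I}\Omega_I\big).$$
This equals $\ord_EH$ for an inner divisor, and $\ord_EH-h(\xi)+\varrho(\xi)-1$ for $E=E_\xi$.
\end{proof}

\subsection{From support functions to fans}
From now on, a {\it generic} $w$ is an integer vector outside a suitable finite union of hyperplanes.

\begin{lemma}\label{lemfan}
Let $\psi$ be a weight and $Y$ a tropical cycle of codimension 2. Suppose that, for generic $w$, the function $\mathscr I_w\psi$ extends to a continuous piecewise linear function with the corner locus $w\cdot Y$. Then $\partial\psi=Y$ for every choice of the planes $\Pi$. If $0\in B$, then $\mathscr I\psi$ extends to such a function with the corner locus $e_0\cdot Y$.
\end{lemma}
\begin{proof}
Choose one complete fan carrying both $\psi$ and $Y$, and a codimension 2 cone $\tau$ in it. For generic $w$, the line in the direction $w$ through a generic point of $\tau$ meets no other cone of codimension 2. So, near that point, $\mathscr I_w\psi$ is a linear function plus the terms of the walls $W\supset\tau$.

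Let $p$ be the projection to $\spn\tau$ along $\Pi$, and let $a$ be the lattice area form on $\R^B/\spn\tau$. Then $m_W=\pm a(n_W,\cdot)$. The line $\gamma+\R w$ meets $W$ when $a(\gamma,w)$ and $a(n_W,w)$ have the same sign. The term of $W$ is then this sign times
$$a(n_W,w)\,\psi_W(p\gamma)-a(n_W,\gamma)\,\psi_W(pw)+a(\gamma,w)\,\psi_W(n_W).$$
Hence the linear expressions for $\mathscr I_w\psi$ on the sides $a(\gamma,w)>0$ and $a(\gamma,w)<0$ differ by the sum of these quantities over all $W\supset\tau$.

By continuity this difference vanishes for $\gamma\in\spn\tau$. So $\sum_Wa(n_W,w)\psi_W=0$ on $\spn\tau$ for generic $w$, and by linearity for all $w\in\R^B$. The difference therefore reduces to $a(\gamma,w)\,\partial\psi(\tau)$. By assumption it equals $a(\gamma,w)\,Y(\tau)$, which proves the first statement.

Write $Y=\sum_Q\lambda_Q[Q]^2$, using Theorem \ref{thknown}.3. By Theorem \ref{thknown}.2, the difference $\mathscr I_{w'}\psi-\sum\lambda_Q\Phi^Q_{w'}$ is linear for $w'=ke_0+w$ and large integer $k$. By homogeneity the same holds for $w'=e_0+w/k$. Let $k\to\infty$. The function $\Phi^Q_{w'}$ is continuous in $w'$, and a limit of linear functions is linear. So $\mathscr I\psi-\sum\lambda_Q\Phi^Q_{e_0}$ is linear, and the second statement follows from Theorem \ref{thknown}.2.
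\end{proof}

\subsection{The proof of Theorems \ref{thpl} and \ref{thmorse}}\label{ssproof}
For generic $w$, the extreme coefficients of $D(t^wc)$ as a Laurent polynomial in $t$ are monomials. Dividing by a monomial, we get the monic polynomial $F(t)=\prod(t-t_i)$ over $\C[G]$, whose constant term is a unit. So the hypersurface $\{F=0\}\cong\nabla\times\C^\star$ is finite over $G$, and $\varphi_w$ extends to a finite map $\tilde\nabla\times\C^\star\to G$.

We use the classical adjunction formula, applied to transversal plane curves \cite[Chapter IV]{Se}. It says that the Poincar\'e residue $\Omega/F'(t)$ pulls back to a form with the divisor $-\Delta\times\C^\star$, where the conductor divisor $\Delta$ on $\tilde\nabla$ satisfies
$$\nu_*\Delta=2\sum_S\delta_SS=2\mathcal N+2\mathcal K.$$
Comparing with Lemmas \ref{lemjac} and \ref{lembd}, we obtain
$$\dv\frac{F'(t)}{\la w,u\ra H}=\Big(\Delta+\sum_\xi(\varrho(\xi)-1)E_\xi\Big)\times\C^\star.$$

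Let $R_1,R_2\in\C(G)$ be the norms of $H$ and of $F'(t)/(\la w,u\ra H)$. The divisor of a norm is the push-forward of the divisor \cite[Proposition 1.4]{Fu}. Together with Lemma \ref{lemcusp}, this gives $\dv R_i=w\cdot Y_i$, where
$$Y_1=\mathcal K-\sum_\xi(\varrho(\xi)-h(\xi)-1)Z_\xi,\qquad Y_2=2\mathcal N+2\mathcal K+\sum_\xi(\varrho(\xi)-1)Z_\xi.$$
As a function of $\gamma$, the degree of $R_i$ in $\K$ is the difference of the support functions of its numerator and denominator. So it is continuous and piecewise linear, with the corner locus $w\cdot[Y_i]$.

On the other hand, a norm is the product over all branches. By Proposition \ref{propsum},
$$\deg R_1=\mathscr I_w(\tilde\varrho-\tilde h),\qquad\deg R_2=\sum_{i\ne j}\max(s_i,s_j)+\mathscr I_w(\beta-\tilde\varrho).$$
The integrand of $\Phi^P_w(\gamma)$ is the upper boundary of the Newton polygon of $D(t^wc)$ over $\K$, and its slopes are the numbers $-s_i$. Hence $\Phi^P_w(\gamma)$ equals $\sum_{i,j}\max(s_i,s_j)$ plus $2N$ times the degree of the leading coefficient. Both this degree and $\sum_is_i$ are linear in $\gamma$, because the extreme coefficients are monomials. So $\sum_{i\ne j}\max(s_i,s_j)$ differs from $\Phi^P_w$ by a linear function, and its corner locus is $w\cdot[\nabla]^2$.

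Lemma \ref{lemfan} now applies to the pairs
$$\big(\tilde\varrho-\tilde h,\ [Y_1]\big)\qquad\text{and}\qquad\big(\beta-\tilde\varrho,\ [Y_2]-[\nabla]^2\big).$$
Its first statement gives Theorem \ref{thpl}. Since $e_0\cdot Y$ is the preimage of $\pr_*Y$, its second statement gives, up to linear summands, the formula for $\mathfrak c_A$ and the equality
$$2\mathfrak m_A+2\mathfrak c_A=\Phi^P_{e_0}+\mathscr I(\beta-\tilde\varrho)-\sum_\xi(\varrho(\xi)-1)\mathfrak z_\xi.$$
Subtracting $2\mathfrak c_A$, we obtain Theorem \ref{thmorse}. $\hfill\square$

\section{Singular points at infinity}\label{sinf}

We first check that $\nabla$ is a hypersurface for $B=A\cup\{0\}$. In the coordinates $u_a=c_ax^a$ and $x$, the pairs (a polynomial in $\CC^A$, a critical point of it) form an irreducible variety of dimension $|A|$. By assumption it dominates $\CC^A$. The critical value $\sum_au_a$ does not vanish identically on it, because $A$ lies in no affine hyperplane. The locus where this value is non-zero is $X$. Hence $\dim\nabla=|A|$.

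\begin{lemma}\label{lemZ}
Let $Z_\xi\ne0$. Then the top level of $\xi$ is affinely dependent, and the differences of points of a common level span $\xi^\perp$. The cycle $Z_\xi$ is invariant under rescaling $c_b$ for every $b$ below the two highest levels.
\end{lemma}
\begin{proof}
The first statement holds because $L^\xi\cap G\ne\varnothing$. Every $\xi'\in\Z^n$ that is constant on the levels defines the action $(u_b,x)\mapsto(s^{\la\xi',b\ra}u_b,s^{\xi'}x)$ on $(L^\xi\cap G)\times T$, and this action preserves all $u_bx^{-b}$. Since $Z_\xi$ has dimension $|B|-2$, every such $\xi'$ is proportional to $\xi$.

Let $B'$ be the union of the two highest levels. The projection of $Z_\xi$ to $\CC^{B'}$ is parameterized by the same construction for $B'$ in its affine span. The source has dimension $|B'|-1$, and $\xi$ acts non-trivially along the fibers. So this projection has codimension at least 2. Since the support of $Z_\xi$ is irreducible of codimension 2, it is the full preimage of the closure of its projection.
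\end{proof}

{\it Proof of Proposition \ref{prophonest}.1.} Let $S\subset\nabla$ be any irreducible variety of codimension 2 in $G$. The components of $\pi^{-1}(S)$ that dominate $S$ are divisors in $X$, and they are exactly the inner divisors over $S$. So the singular points in $T$ of a general member of $S$ correspond bijectively to the branches of the transversal curve that come from inner divisors. By the proof of Lemma \ref{lemcusp}, such a branch is singular if and only if the point is degenerate. If $S$ is not the support of any $Z_\xi$, there are no other branches by Lemma \ref{lembd}. This proves both equivalences.

Two nondegenerate singular points give smooth branches with non-proportional conormals $u$ and $u'$, that is, a node. The monomials of $B$ realize every 1-jet at every point of $T$. So they induce a versal deformation of an $A_2$ point, and its discriminant is an ordinary cusp. $\hfill\square$

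\vspace{1ex}

{\it Proof of Part 2.} Let a general member $f$ of an irreducible hypersurface $V\subset\CC^A$ have a critical value $v$ that is attained at a degenerate critical point or at two critical points. If $v$ vanished identically, $V$ would be the $A$-discriminant. But by Lemma \ref{lemjac} applied to $A$, a general member of this hypersurface has just one singular point, which is nondegenerate. So the polynomials $f-v$ sweep a variety $S\subset\nabla$ projecting onto a dense subset of $V$. By the proof of Part 1, $\delta_S>0$.

In case (b), the origin is never in the two highest levels. So $\pr_*Z_\xi=0$ by Lemma \ref{lemZ}.

In case (a), suppose that $\pr_*Z_\xi\ne0$. Then the origin is in one of the two highest levels. Let $\Gamma_0$ and $\Gamma_+$ be the subsets of $A$ on which $\xi$ is zero and positive respectively, so that $\xi$ is constant on $\Gamma_+$. Since $u_0\not\equiv0$ on $L^\xi$, the origin is an affine combination of the points of $\Gamma_0\cup\Gamma_+$. Applying $\xi$, we see that the coefficients on $\Gamma_+$ have zero sum. Therefore the origin lies in the affine span of $\Gamma_0$ plus the linear span of the differences in $\Gamma_+$. This subspace is contained in $\xi^\perp$, so it is proper and extends to a hyperplane prohibited by (a).

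In case (c), the polytope defines a 3-jet ample line bundle on a smooth toric variety \cite{DR}. So its sections realize all 2-jets at one point and all pairs of 1-jets at two points. The sections with a degenerate singular point on the toric boundary thus have codimension at least $(n+2)-(n-1)=3$. Those with a singular point on the boundary and another one anywhere have codimension at least $(2n+2)-(2n-1)=3$.

A general member of $Z_\xi$ has a singular point on the boundary, namely the limit of $x$ along $E_\xi$. By the count above, this point is nondegenerate and is the only singular point. The dual variety is smooth at such a section \cite[Chapter 1]{GKZ}. So $Z_\xi$ does not occur in $\mathcal N+\mathcal K$. $\hfill\square$

\section{Higher strata of the Lyashko--Looijenga map}\label{shigher}

{\it Proof of Proposition \ref{propq}.} Put $z=\varepsilon/x$ and consider
$$f=x^4-2x^2+\alpha x^3+\alpha^{21}x+\lambda(z^4-2z^2)+\mu z+\alpha^{41}z^3$$
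for $(\alpha,\varepsilon,\lambda,\mu)$ near $(0,0,1,0)$. It has nondegenerate critical points near $x=\pm1$ and near $z=\pm1$. The critical values are analytic in the parameters, and to first order they are
$$v_\pm=-1\pm\alpha,\qquad v'_\pm=-\lambda\pm\mu.$$
By the implicit function theorem, the equations $v_+=v'_+$ and $v_-=v'_-$ determine $\lambda$ and $\mu$. Setting $\varepsilon=\alpha^4$, we get $\lambda=1+O(\alpha^2)$ and $\mu=\alpha+O(\alpha^2)$.

The other four critical points are approximated by those of the binomials $-2\varepsilon^2x^{-2}+\mu\varepsilon x^{-1}$ and $\mu\varepsilon x^{-1}-2x^2$. They are nondegenerate, with one critical value of order $\alpha^2$ and three distinct ones of order $\alpha^{10/3}$. Also $v_+\ne v_-$. So $f$ belongs to the stratum for small $\alpha\ne0$. Reading off the orders of its coefficients, we see that the tropical fan of the stratum contains
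$$(\gamma_{-4},\gamma_{-3},\gamma_{-2},\gamma_{-1},\gamma_1,\gamma_2,\gamma_3,\gamma_4)=(-16,-53,-8,-5,-21,0,-1,0).$$

This tropical polynomial has four roots, at which its terms take the following values:
$$\begin{array}{c|cccccccc}
\text{root}&x^{-4}&x^{-3}&x^{-2}&x^{-1}&x&x^2&x^3&x^4\\ \hline
-4&0&-41&0&-1&-25&-8&-13&-16\\
-3&-4&-44&-2&-2&-24&-6&-10&-12\\
-5/3&-28/3&-48&-14/3&-10/3&-68/3&-10/3&-6&-20/3\\
0&-16&-53&-8&-5&-21&0&-1&0
\end{array}$$
Each row has exactly one tie. So no root is degenerate near $\gamma$, and $\mathscr B_{-\gcd}$ is linear there by \cite[Section 2.3]{EV}. The only coincidence of tropical critical values is between the first and the last root. Hence, near $\gamma$, the tropical Morse discriminant is the hyperplane $2\gamma_{-2}-\gamma_{-4}=2\gamma_2-\gamma_4$. $\hfill\square$

\vspace{1ex}

The second condition imposed by the stratum is the equality of the two entries $-1$ in the first and last rows. These are the depths at which the pairs $v'_\pm$ and $v_\pm$ separate, and the tropical Morse discriminant does not compare depths at different roots.

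\begin{thebibliography}{99}

\bibitem{BS} L. J. Billera, B. Sturmfels, {\it Fiber polytopes}, Ann. of Math. 135 (1992), 527--549.

\bibitem{DFS} A. Dickenstein, E. M. Feichtner, B. Sturmfels, {\it Tropical discriminants}, J. Amer. Math. Soc. 20 (2007), 1111--1133, arXiv:math/0510126.

\bibitem{DHT} A. Dickenstein, M. I. Herrero, L. F. Tabera, {\it Arithmetics and combinatorics of tropical Severi varieties of univariate polynomials}, arXiv:1601.05479.

\bibitem{DR} S. Di Rocco, {\it Generation of $k$-jets on toric varieties}, Math. Z. 231 (1999), 169--188.

\bibitem{E18} A. Esterov, {\it Characteristic classes of affine varieties and Pl\"ucker formulas for affine morphisms}, J. Eur. Math. Soc. 20 (2018), 15--59, arXiv:1305.3234.

\bibitem{EK} A. Esterov, A. Khovanskii, {\it Elimination theory and Newton polytopes}, Funct. Anal. Other Math. 2 (2008), 45--71.

\bibitem{EVY} A. Esterov, L. Vladimirov, A. Yuran, {\it Whitney fold and cusp for algebraic surfaces, and singularities of discriminants}, arXiv:2609.17448.

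\bibitem{EV} A. Esterov, A. Voorhaar, {\it Basecondary polytopes}, arXiv preprint, November 2024.

\bibitem{F} J. Forsg{\aa}rd, {\it Defective dual varieties for real spectra}, arXiv:1710.02434.

\bibitem{Fu} W. Fulton, {\it Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{FS} W. Fulton, B. Sturmfels, {\it Intersection theory on toric varieties}, Topology 36 (1997), 335--353.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, {\it Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem{K} M. M. Kapranov, {\it A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map}, Math. Ann. 290 (1991), 277--285.

\bibitem{McD} J. McDonald, {\it Fiber polytopes and fractional power series}, J. Pure Appl. Algebra 104 (1995), 213--233.

\bibitem{Se} J.-P. Serre, {\it Algebraic groups and class fields}, Springer, 1988.

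\bibitem{ST} B. Sturmfels, J. Tevelev, {\it Elimination theory for tropical varieties}, Math. Res. Lett. 15 (2008), 543--562.

\bibitem{V19} A. Voorhaar, {\it On the singular locus of a plane projection of a complete intersection}, arXiv:1910.06626.

\bibitem{V23} A. Voorhaar, {\it The Newton polytope of the Morse discriminant of a univariate polynomial}, Adv. Math. 432 (2023), 109275, arXiv:2104.05123.

\end{thebibliography}
\end{document}
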